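\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}{\tilde t}

\title{On quantitative group testing with little or no feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In quantitative group testing, $d$ defectives among $n$ elements must be identified with certainty by tests that count the defectives in a subset. As $d\to\infty$, the classical entropy bound says that $(2-o(1))\log\binom nd/\log d$ predetermined tests are necessary. We show that $\log\binom nd$ can be replaced in this bound by the redundancy of the best binary code correcting $d$ errors. It follows that the minimum number of predetermined tests is asymptotic to $2n/\log_2 n$ throughout the range $n/4\le d\le n/2$. In contrast, if the tester may choose a final batch of tests from $K$ fixed options, then $(2+2/K+o(1))\log\binom nd/\log d$ tests suffice. Hence at every density of defectives strictly between $0$ and $1/2$, a bounded number of bits of feedback lowers the leading constant. At density $1/4$, three bits do so. Finally, when the number of defectives is unrestricted, we improve the second-order term in the construction of Lindstr\"om and of Cantor and Mills.
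\end{abstract}

\section{Introduction}

A set of $n$ elements contains exactly $d\le n/2$ defectives. We identify the defectives with a vector $x\in\{0,1\}^n$ of weight $d$, which we call a \emph{$d$-set}. A test is a vector $a\in\{0,1\}^n$, and its outcome is $\ip ax$. A \emph{predetermined} strategy with $m$ tests is an $m\times n$ zero-one matrix $T$ such that $x\mapsto Tx$ is injective on the $d$-sets. Let $\tn(n,d)$ be the least possible $m$. An \emph{adaptive} strategy may use earlier outcomes to design later tests. These two settings correspond to zero-error communication over the binary adder channel without feedback and with complete feedback.

All logarithms are in base $2$, the binary entropy function is $h$, and
\[
  H:=\log\binom nd .
\]
Unless stated otherwise, $o(\cdot)$ refers to $d\to\infty$, uniformly over $n\ge 2d$.

For two defectives, feedback is known to change the leading constant. Florin, Ho and Jiang~\cite{FHJ} proved that the optimal adaptive strategy uses about $1.26624\log n$ tests, whereas $\tn(n,2)$ lies between $(1.738-o(1))\log n$ and $(2+o(1))\log n$ by \cite{CLZ,Lin69}. They point to the predetermined problem as open.

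For growing $d$, the entropy argument of Djackov~\cite{Dja} and Lindstr\"om~\cite{Lin75} gives
\begin{equation}\label{eq:entropy}
  \tn(n,d)\ge(2-o(1))\,\frac{H}{\log d}.
\end{equation}
Random matrices come within a factor of two of this bound, as shown by Grebinski and Kucherov~\cite{GK}. For $d=o(n)$, the constant $2$ is achieved by the adaptive algorithm of Bshouty~\cite{Bsh}. It is also the right constant for predetermined tests when a small probability of error is tolerated; see \cite[Section 5.10.1]{AJS}. At $d=n/2$ the bound \eqref{eq:entropy} is attained with no error~\cite{CM,Lin65}. One might therefore expect \eqref{eq:entropy} to be sharp in general.

Our first result replaces entropy by a packing quantity. Let $A(n,D)$ be the maximum size of a binary code, not necessarily linear, of length $n$ and minimum distance at least $D$.

\begin{theorem}\label{thm:codes}
The minimum number of predetermined tests satisfies
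\[
  \tn(n,d)\ge(2-o(1))\,\frac{n-\log A(n,2d+1)}{\log d}.
\]
\end{theorem}

Inserting the Hamming bound $n-\log A(n,2d+1)\ge H$ recovers \eqref{eq:entropy}, and stronger bounds on codes give more.

Our second result shows that very little feedback removes this obstruction. A \emph{$K$-option strategy} consists of a first batch of tests and $K$ alternative second batches, all fixed in advance. After seeing the outcomes of the first batch, the tester performs one of the $K$ alternatives. Thus the tests depend on the outcomes through only $\lceil\log K\rceil$ bits. Let $\tn_K(n,d)$ be the minimum number of tests performed in the worst case by such a strategy, so that $\tn_1=\tn$.

\begin{theorem}\label{thm:options}
For every fixed positive integer $K$,
\[
  (2-o(1))\,\frac{H}{\log d}\le\tn_K(n,d)\le\Bigl(2+\frac2K+o(1)\Bigr)\frac{H}{\log d}.
\]
\end{theorem}

The case $K=1$ is the known factor-two gap, and the two bounds meet as $K\to\infty$. Together the two theorems separate the settings in the leading term.

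\begin{corollary}\label{cor:linear}
Suppose that $d/n\to p\in(0,1/2]$.
\begin{enumerate}
\item[(a)] If $p\ge1/4$, then $\tn(n,d)\sim 2n/\log n$.
\item[(b)] If $p<1/4$, then $\tn(n,d)\ge(2h(p')-o(1))\,n/\log n$, where $p'=(1-\sqrt{1-4p})/2>p$.
\item[(c)] If $p<1/2$, then $\limsup\tn_K(n,d)/\tn(n,d)<1$ for some $K=K(p)$. For $p=1/4$ one may take $K=5$.
\end{enumerate}
\end{corollary}

To our knowledge, this is the first improvement of \eqref{eq:entropy} in the leading term for growing $d$, and the first proof that feedback changes the leading term in that regime.

Theorem~\ref{thm:codes} also explains why the factor-two gap is hard to close when $d=n^\theta$ with $1/2\le\theta<1$. There the Gilbert--Varshamov bound gives codes of redundancy $(2+o(1))H$, and BCH codes have redundancy $(1/(1-\theta)+o(1))H$. Any predetermined strategy with a constant below $4$ would beat both by a constant factor. With one bit of feedback the constant is at most $3$.

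Part (a) says that for $p\ge 1/4$, knowing $d$ is asymptotically useless. This leads to the coin weighing problem of Erd\H{o}s and R\'enyi~\cite{ER}, in which $x\in\{0,1\}^n$ is arbitrary. Let $M(n)$ be the minimum number of predetermined tests for this problem. Up to an additive $1$, it is the metric dimension of the hypercube; see~\cite{JP}. The known bounds are
\begin{equation}\label{eq:classical}
  \frac{2n}{\log n+O(1)}\le M(n)\le\frac{2n}{\log n-\log\log n-O(1)}.
\end{equation}
The lower bound comes from the entropy method~\cite{ER,Pip}. The upper bound is due to Lindstr\"om~\cite{Lin65} and to Cantor and Mills~\cite{CM}; see \cite{Mar} for the history. We close two thirds of the gap between the denominators.

\begin{theorem}\label{thm:coins}
As $n\to\infty$,
\[
  M(n)\le\frac{2n}{\log n-\frac13\log\log n-O(1)}.
\]
\end{theorem}

Theorem~\ref{thm:coins} rests on the recent disproof of Erd\H{o}s's conjecture on distinct subset sums, reported in~\cite{AB}, in the quantitative form due to Alexeev~\cite{Ale}. Our contribution here is the application to coin weighing.

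These results fall short of a complete solution of the predetermined problem. We do not determine the leading constant for $d=2$ or for densities below $1/4$, nor the second-order term of $M(n)$.

\section{Proof ideas}

We first record some estimates. Since $n\ge2d$, we have $H\ge d\log(n/d)\ge d$, and so
\begin{equation}\label{eq:logn}
  \log(2n+1)\le2+\log d+H/d .
\end{equation}
For $0<\gamma\le1$, the number of vectors in $\{0,\pm1\}^n$ with at most $\gamma d$ nonzero entries is at most
\begin{equation}\label{eq:ball}
  \Bigl(\frac{2en}{\gamma d}\Bigr)^{\gamma d}\le2^{\eta(\gamma)H},\qquad\text{where }\eta(\gamma):=\gamma\log\frac{4e}{\gamma}.
\end{equation}
Note that $\eta(\gamma)\to0$ as $\gamma\to0$. Finally, a Euclidean ball of radius $\rho\sqrt m$ in $\mathbb R^m$ contains at most
\begin{equation}\label{eq:lattice}
  (2\pi e)^{m/2}(\rho+1/2)^m
\end{equation}
integer points, because the unit cubes centered at these points lie in a ball of radius $(\rho+1/2)\sqrt m$.

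The first step concerns the set $V$ of differences of two distinct $d$-sets. An entry of $Tv$ with $v\in V$ ranges over $2d+1$ values, but is typically of order $\sqrt d$. The entropy argument simply discards the atypical vectors. We cannot do that, because a code must avoid every difference. Instead we show that the atypical vectors contribute little to the size of the image.

\begin{lemma}\label{lem:image}
For every $m\times n$ zero-one matrix $T$ and every $0<\eps\le1/6$,
\[
  \log\abs{TV}\le\frac m2\log\frac{18\pi e\,d}{\eps}+\eta(6\eps)H .
\]
\end{lemma}

If $T$ is a strategy, then $0\notin TV$. A linear form modulo a prime of size about $\abs{TV}$ is then nonzero on all of $TV$, and it serves as the syndrome of a code. This gives Theorem~\ref{thm:codes}.

The second step is that the entropy bound does suffice to reduce the number of candidates to a short list, whatever the outcomes are.

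\begin{lemma}\label{lem:list}
For every $\eps>0$ and all sufficiently large $d$, there is a zero-one matrix $T$ with at most $(2+\eps)H/\log d$ rows such that every fiber of $x\mapsto Tx$ contains at most $2^{\eps H}$ of the $d$-sets.
\end{lemma}

A random second batch separates a given list with exponentially small probability of failure. With $K$ options, each needs only $1/K$ of the exponent required by the union bound over all lists. This gives Theorem~\ref{thm:options}. Replacing a random choice by a few fixed options is a standard device, which goes back to Ahlswede's elimination technique~\cite{Ahl}.

The third step concerns \emph{sum-distinct} sets of integers, that is, sets whose subsets have pairwise distinct sums. Lindstr\"om's construction reads $s$ coins as the binary digits of a number, using the weights $1,2,\dots,2^{s-1}$. Any sum-distinct subset of $\{1,\dots,2^{s-1}\}$ can take their place, and much larger ones exist.

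\begin{proposition}[Alexeev~\cite{Ale}]\label{prop:sums}
There is a sum-distinct set of $n$ positive integers whose largest element is $O(2^n/n^{1/3})$.
\end{proposition}

We can already deduce the separation.

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
The Elias bound \cite[Chapter 17]{MS} states that if $D/n\to\delta\le1/2$, then
\[
  \log A(n,D)\le\Bigl(1-h\Bigl(\frac{1-\sqrt{1-2\delta}}2\Bigr)+o(1)\Bigr)n .
\]
By monotonicity in $D$, we also have $\log A(n,D)=o(n)$ when $\delta\ge1/2$. Take $D=2d+1$ and $\delta=2p$, and note that $\log d\sim\log n$. Theorem~\ref{thm:codes} gives (b) and the lower bound in (a). The upper bound in (a) follows from $\tn(n,d)\le M(n)$ and \eqref{eq:classical}.

Since $H\sim h(p)n$, Theorem~\ref{thm:options} gives
\[
  \tn_K(n,d)\le\bigl(2(1+1/K)h(p)+o(1)\bigr)\frac n{\log n}.
\]
If $p<1/2$ and $K$ is large, this constant is smaller than the one in (a) or (b). For $p=1/4$ and $K=5$ we have $(1+1/K)h(p)<0.974$.
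\end{proof}

The rest of the paper is arranged as follows. Section~\ref{sec:codes} proves Lemma~\ref{lem:image} and Theorem~\ref{thm:codes}, and Section~\ref{sec:options} proves Lemma~\ref{lem:list} and Theorem~\ref{thm:options}. Section~\ref{sec:sums} gives a self-contained proof of Proposition~\ref{prop:sums}, from which Section~\ref{sec:coins} derives Theorem~\ref{thm:coins}. Section~\ref{sec:open} poses two problems.

\section{From tests to codes}\label{sec:codes}

The proof of Lemma~\ref{lem:image} uses Maurey's sampling argument~\cite{Pis}.

\begin{proof}[Proof of Lemma~\ref{lem:image}]
Fix $v\in V$. It has at most $2d$ nonzero entries, each equal to $\pm1$. Form $u$ by keeping each entry of $v$ independently with probability $\eps$, and setting it to zero otherwise. The expected number of nonzero entries of $u$ is at most $2\eps d$. Every column of $T$ has squared norm at most $m$, so
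\[
  \mathbb E\,\norm{Tv-\eps^{-1}Tu}^2\le2dm\cdot\frac{1-\eps}{\eps}.
\]
By Markov's inequality, with probability at least $1/3$ the vector $u$ has at most $6\eps d$ nonzero entries and satisfies $\norm{Tv-\eps^{-1}Tu}^2\le6dm/\eps$.

In view of \eqref{eq:ball}, the set $TV$ is therefore covered by at most $2^{\eta(6\eps)H}$ balls of radius $\sqrt{6dm/\eps}$. Since $(\sqrt{6d/\eps}+1/2)^2\le9d/\eps$, the estimate \eqref{eq:lattice} shows that each ball contains at most $(18\pi e\,d/\eps)^{m/2}$ integer points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Let $T$ be a predetermined strategy with $m$ tests. Then $0\notin TV$, and $\abs{TV}\ge\binom nd-1\ge d$. Choose a prime $q$ with $\abs{TV}<q\le2\abs{TV}$. The entries of every $z\in TV$ lie in $[-d,d]$, so $z$ is nonzero modulo $q$. A uniformly random $w\in\mathbb F_q^m$ is orthogonal to a given such $z$ with probability $1/q$. Hence we can fix $w$ with
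\[
  \ip w{Tv}\not\equiv0\pmod q\quad\text{for every }v\in V.
\]

Partition $\{0,1\}^n$ into at most $(n+1)q$ classes, according to the weight of a word $y$ and the residue of $\ip w{Ty}$ modulo $q$. Two distinct words $y,y'$ in the same class differ in an even number $2j$ of positions. Suppose that $j\le d$. Since $n-2j\ge d-j$, we can add $d-j$ common elements to the positive and negative parts of $y-y'$, and so write $y-y'$ as a difference of two $d$-sets. This contradicts the choice of $w$.

Every class is thus a code of minimum distance greater than $2d$, and the largest class has at least $2^n/((n+1)q)$ words. Put $r:=n-\log A(n,2d+1)$. Lemma~\ref{lem:image} with $\eps=1/\log d$, together with \eqref{eq:logn}, gives
\[
  r\le\log(n+1)+1+\log\abs{TV}\le(1+o(1))\,\frac m2\log d+o(H).
\]
The Hamming bound gives $H\le r$, and the theorem follows.
\end{proof}

\section{Strategies with few options}\label{sec:options}

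A \emph{random test} is a uniformly random $a\in\{0,1\}^n$. If $v\in\{0,\pm1\}^n$ has $w\ge1$ nonzero entries, then $\ip av$ is a shifted binomial random variable with parameters $w$ and $1/2$. Hence
\begin{equation}\label{eq:atom}
  \Pr(\ip av=b)\le\min(1/2,\,w^{-1/2})\quad\text{for every }b.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Fix an integer $k>2/\eps$, and fix $\gamma\in(0,1)$ with $\eta(\gamma)<\eps$. The \emph{atoms} of vectors $x_0,\dots,x_{i-1}$ are the maximal sets of coordinates on which each of these vectors is constant. There are at most $2^i$ atoms. Call a sequence $x_0,\dots,x_k$ of $d$-sets \emph{spread} if, for $1\le i\le k$, the vector $x_i$ differs in more than $\gamma d$ coordinates from every zero-one vector that is constant on each atom of $x_0,\dots,x_{i-1}$.

By \eqref{eq:ball}, this condition excludes at most $2^{2^k+\eta(\gamma)H}$ choices of $x_i$. So for large $d$, every family of more than $2^{\eps H}$ of the $d$-sets contains a spread sequence, chosen greedily. It suffices to find $T$ such that no fiber contains a spread sequence.

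Fix a spread sequence and a random test $a$. Let $G_i$ be the event that $\ip a{x_0}=\dots=\ip a{x_i}$, and put $\ell:=\lceil\gamma d\rceil$.

\begin{claim}\label{claim:step}
For $1\le i\le k$, we have $\Pr(G_i)\le2\ell^{-1/2}\Pr(G_{i-1})+e^{-\ell/8}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:step}]
In each atom of $x_0,\dots,x_{i-1}$, take the smaller of the number of ones and the number of zeros of $x_i$. These minima add up to more than $\gamma d$, because the sequence is spread. We can therefore choose $\ell$ disjoint pairs of coordinates, each inside an atom, such that $x_i$ takes both values on each pair.

Reveal $a$ outside these pairs, and reveal the sum of the two entries of $a$ on each pair. This determines $\ip a{x_0},\dots,\ip a{x_{i-1}}$. It also determines the number $L$ of pairs on which the sum is $1$. Conditionally, $\ip a{x_i}$ is a constant plus a sum of $L$ independent fair bits. If $L\ge\ell/4$, it equals $\ip a{x_0}$ with probability at most $2\ell^{-1/2}$. Finally, $\Pr(L<\ell/4)\le e^{-\ell/8}$ by Hoeffding's inequality.
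\end{proof}

Iterating the claim gives, for large $d$,
\[
  \Pr(G_k)\le(2\ell^{-1/2})^k+ke^{-\ell/8}=d^{-k/2+o(1)}.
\]
Let $T$ consist of $m=\lfloor(2+\eps)H/\log d\rfloor$ independent random tests. The expected number of spread sequences that lie in a single fiber is at most
\[
  2^{(k+1)H}\,d^{-(k/2-o(1))m}=2^{(1-\eps k/2+o(1))H}.
\]
This is less than $1$ for large $d$, because $\eps k>2$.
\end{proof}

Candidates that are close to each other are handled separately, at negligible cost.

\begin{lemma}\label{lem:near}
There is a zero-one matrix with $o(H/\log d)$ rows whose kernel contains no nonzero vector of $\{0,\pm1\}^n$ with at most $d/\log d$ nonzero entries.
\end{lemma}

\begin{proof}
Take $m$ independent random tests. There are at most $(2n+1)^{\sqrt d}$ vectors with at most $\sqrt d$ nonzero entries. By \eqref{eq:atom}, each nonzero one lies in the kernel with probability at most $2^{-m}$. By \eqref{eq:ball}, there are at most $2^{\eta(1/\log d)H}$ other vectors to consider, and each lies in the kernel with probability at most $d^{-m/4}$. The union bound succeeds once
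\[
  m\ge\sqrt d\,\log(2n+1)+2\quad\text{and}\quad m\ge\frac{4\,(\eta(1/\log d)H+2)}{\log d}.
\]
Both right-hand sides are $o(H/\log d)$, the first by \eqref{eq:logn} and $H\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:options}]
For the upper bound, fix $\eps>0$. Let the first batch consist of the matrices in Lemmas~\ref{lem:list} and~\ref{lem:near}. Its outcomes partition the $d$-sets into at most $2^H$ lists. Each list has at most $2^{\eps H}$ members, and any two of them differ in more than $d/\log d$ coordinates.

Choose the $K$ second batches independently, each consisting of
\[
  m=\Bigl\lceil\Bigl(\frac2K+6\eps\Bigr)\frac H{\log d}\Bigr\rceil
\]
independent random tests. By \eqref{eq:atom}, for large $d$ a given batch fails to be injective on a given list with probability at most
\[
  2^{2\eps H}\Bigl(\frac d{\log d}\Bigr)^{-m/2}\le2^{-(1/K+\eps/2)H}.
\]
The probability that all $K$ batches fail on some list is then at most $2^H\,2^{-(1+K\eps/2)H}<1$. So we can fix the batches in such a way that every list is separated by at least one of them, and the tester performs that one. The total number of tests is at most $(2+2/K+7\eps+o(1))H/\log d$, and $\eps$ was arbitrary.

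The lower bound is a variant of the classical argument. Consider a $K$-option strategy, padded with empty tests so that it always performs $m$ tests. Let $T_j$ be the matrix formed by the first batch and the $j$th option. Let $x$ be a uniformly random $d$-set, let $j(x)$ be the option used, and put $\mu_j:=\mathbb E\,T_jx$. Each entry of $T_jx$ is hypergeometric, with variance at most $d/4$. Therefore
\[
  \mathbb E\,\norm{T_{j(x)}x-\mu_{j(x)}}^2\le\sum_{j=1}^K\mathbb E\,\norm{T_jx-\mu_j}^2\le\frac{Kmd}4 .
\]
For at least half of the $d$-sets, the vector of outcomes is thus within distance $\sqrt{Kmd/2}$ of one of the points $\mu_j$. Distinct $d$-sets have distinct vectors of outcomes, so \eqref{eq:lattice} gives $2^{H-1}\le K(4\pi eKd)^{m/2}$. Hence $m\ge(2-o(1))H/\log d$.
\end{proof}

\section{Sum-distinct sets}\label{sec:sums}

For completeness we prove Proposition~\ref{prop:sums}; we claim no novelty for its statement. The proof moves tokens along a path of length $W$. The exponent $1/3$ arises because absorbing them takes order $W^3$ moves, as in the maximum overhang problem~\cite{PPTWZ}.

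\begin{lemma}\label{lem:tokens}
For every integer $W\ge4$, there are positive integers $N\le2W^3$ and $Q\le4\cdot2^N/W$, and integers $b_1,\dots,b_N$, with the following property. If $c\in\{0,\pm1\}^N$ satisfies $Q\mid\sum_ib_ic_i$ and $\abs{\sum_ic_i}\le1$, then $c=0$.
\end{lemma}

\begin{proof}
Let the \emph{schedule} $p_1,\dots,p_N$ consist of $W^2$ copies of the cycle
\[
  1,\,2,\,\dots,\,W-1,\,W-2,\,\dots,\,2,
\]
followed by a final $1$. Then $N\le2W^3$, and consecutive terms of the schedule differ by exactly $1$.

Given a number $s$ and a vector $c$, we run the following process on the sites $0,1,\dots,W$. Initially site $2$ holds the amount $s$, and the other sites hold $0$. At step $i$, let $u_i$ be the amount at site $p_i$. We empty that site, add $(u_i+c_i)/2$ to site $p_i+1$, and add $(u_i-c_i)/2$ to site $p_i-1$.

Let $y_0,\dots,y_W$ be the final amounts, and put $J(s,c):=y_1+\dots+y_W$. Step $i$ increases the first moment of the amounts by $c_i$, so
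\begin{equation}\label{eq:moment}
  \sum_{p=1}^Wp\,y_p=2s+\sum_{i=1}^Nc_i .
\end{equation}
The process is linear in $(s,c)$, and each step involves one division by $2$. We can therefore define integers $Q$ and $b_i$ by
\[
  2^NJ(s,c)=Qs+\sum_ib_ic_i .
\]

To estimate $Q$, consider a walker who starts at site $2$ and takes a fair $\pm1$ step whenever the schedule names the site it occupies. Then $Q/2^N=J(1,0)$ is the probability that the walker does not finish at $0$, which is positive. The expected position stays equal to $2$, so the walker finishes at $W$ with probability at most $2/W$. A walker who finishes strictly between $0$ and $W$ has taken at least one step in each cycle. Simple random walk from $2$ reaches $\{0,W\}$ in expected time $2(W-2)$, so this has probability at most $2/W$ by Markov's inequality. Hence $Q\le4\cdot2^N/W$.

Now let $c$ satisfy the hypotheses. Then $s:=-\sum_ib_ic_i/Q$ is an integer, and $J(s,c)=0$. Replacing $c$ by $-c$ if necessary, we may assume that $s\ge0$.

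\begin{claim}\label{claim:integer}
At every step, $u_i$ is an integer and $u_i\equiv c_i\pmod2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:integer}]
Suppose that this first fails at step $k$. All amounts before that step are integers, so $u_k\pm c_k$ are odd. We show that after each step $i\ge k$, the amounts at the two neighbors of $p_i$ have denominator exactly $2^{i-k+1}$, and all other amounts have smaller denominators.

This is clear for $i=k$. If it holds for $i$, then $u_{i+1}$ has denominator exactly $2^{i-k+1}$, because $p_{i+1}$ is a neighbor of $p_i$. The two amounts added at step $i+1$ then have denominator exactly $2^{i-k+2}$, which exceeds every denominator present before. This completes the induction.

Since $p_N=1$, the amount $y_2$ has a larger denominator than every other term of $y_1+\dots+y_W$. So $J(s,c)$ is not an integer, a contradiction.
\end{proof}

If $u_i\ge0$, the claim and $\abs{c_i}\le1$ imply that $u_i\ge\abs{c_i}$. By induction, all amounts stay nonnegative. The equation $J(s,c)=0$ now forces $y_1=\dots=y_W=0$, and \eqref{eq:moment} gives $2s=-\sum_ic_i$. As $\abs{\sum_ic_i}\le1$, we get $s=0$. The process thus starts with all sites empty, and the claim gives $u_i=c_i=0$ for $i=1,2,\dots,N$ in turn.
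\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sums}]
We may assume that $n$ is large. Apply Lemma~\ref{lem:tokens} with $W=\lfloor(n/4)^{1/3}\rfloor$, and reduce the $b_i$ modulo $Q$ so that $0\le b_i<Q$. Put $k:=n-N$. Since $N\le n/2$, we have $2^k\ge N$. Consider the $n$ numbers
\[
  2^kQ+b_i\quad(1\le i\le N)\qquad\text{and}\qquad2^jQ\quad(0\le j<k).
\]
Each is at most $2^{k+1}Q\le8\cdot2^n/W$. Suppose that
\[
  \sum_ic_i\,(2^kQ+b_i)+\sum_je_j\,2^jQ=0,\qquad c_i,e_j\in\{0,\pm1\}.
\]
Then $Q$ divides $\sum_ib_ic_i$. Moreover $2^kQ\abs{\sum_ic_i}<NQ+2^kQ\le2^{k+1}Q$, so $\abs{\sum_ic_i}\le1$. Lemma~\ref{lem:tokens} gives $c=0$, and then $e=0$ because the powers of $2$ are sum-distinct.
\end{proof}

\section{Upper bound on $M(n)$}\label{sec:coins}

Let $g(X)$ be the maximum size of a sum-distinct subset of $\{1,\dots,X\}$, and let $s(j)$ be the number of ones in the binary expansion of $j$. The next lemma is Lindstr\"om's M\"obius construction~\cite{Lin71}, with general weights in place of the powers of $2$.

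\begin{lemma}\label{lem:mobius}
There is a zero-one matrix $T$ with $m$ rows and $\sum_{j=1}^{m-1}g(2^{s(j)-1})$ columns such that $x\mapsto Tx$ is injective on zero-one vectors.
\end{lemma}

\begin{proof}
Index the rows by $0,\dots,m-1$. Let $i\wedge j$ denote bitwise conjunction, and write $i\preceq j$ when $i\wedge j=i$. For $f\in\mathbb Z^m$ and $1\le j<m$, define
\[
  \Delta_j(f):=\sum_{i\preceq j}(-1)^{s(j)-s(i)}f(i).
\]
Exactly $2^{s(j)-1}$ terms of this sum have a positive sign. Given $1\le\alpha\le2^{s(j)-1}$, let $S$ consist of the indices of $\alpha$ of these terms. Define a column $f_{j,\alpha}$ by setting $f_{j,\alpha}(i)=1$ if $i\wedge j\in S$, and $f_{j,\alpha}(i)=0$ otherwise. Then $\Delta_j(f_{j,\alpha})=\alpha$.

If $j'>j$, then $j'$ has a binary digit $1$ in a position where $j$ has a $0$. Flipping this digit of $i$ preserves $f_{j,\alpha}(i)$ and reverses the sign in $\Delta_{j'}$. Hence $\Delta_{j'}(f_{j,\alpha})=0$.

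For each $j$, choose a largest sum-distinct set $B_j\subseteq\{1,\dots,2^{s(j)-1}\}$, and let $T$ have the columns $f_{j,\alpha}$ with $\alpha\in B_j$. Let $v$ be a nonzero vector with entries in $\{0,\pm1\}$, and let $j$ be the largest index for which some $v_{j,\alpha}$ is nonzero. Then
\[
  \Delta_j(Tv)=\sum_{\alpha\in B_j}v_{j,\alpha}\,\alpha\ne0,
\]
and so $Tv\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coins}]
Proposition~\ref{prop:sums} gives $g(2^{s-1})\ge s+\frac13\log s-O(1)$ for all $s\ge1$. It remains to sum this over $s=s(j)$.

The binary digit of value $2^b$ equals $1$ for at least $(m-2^b)/2$ of the integers $0\le j<m$. Summing over $0\le b<\lfloor\log m\rfloor$ gives
\[
  \sum_{j=1}^{m-1}s(j)\ge\tfrac12m\log m-O(m).
\]
Put $L:=\lceil\log m\rceil$. By Chebyshev's inequality, at most $4\cdot2^L/L\le8m/L$ of the integers $0\le j<2^L$ have $s(j)<L/4$. Hence
\[
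  \sum_{j=1}^{m-1}\log s(j)\ge\Bigl(m-\frac{8m}L\Bigr)\log\frac L4=m\log\log m-O(m).
\]
By Lemma~\ref{lem:mobius}, $m$ predetermined tests identify at least
\begin{equation}\label{eq:capacity}
  \tfrac12m\log m+\tfrac13m\log\log m-O(m)
\end{equation}
coins.

Take $m=\lceil2n/(\log n-\frac13\log\log n-C)\rceil$ for a constant $C>0$. For large $n$ we have $\log m\ge\log n-\log\log n$ and $\log\log m\ge\log\log n-1$. So \eqref{eq:capacity} is at least $\frac m2(\log n-\frac13\log\log n-C')$ for an absolute constant $C'$. This is at least $n$ when $C\ge C'$.
\end{proof}

\section{Open problems}\label{sec:open}

By Corollary~\ref{cor:linear}, knowing that the density of defectives is $p$ gives no asymptotic saving in predetermined tests when $p\ge1/4$. For small $p$ it does. Lemma~\ref{lem:near}, followed by random tests and a union bound over $V$, gives $\tn(n,pn)\le(2h(2p)+4p+o(1))\,n/\log n$ for $p\le1/3$. This constant is less than $2$ for $p<0.113$.

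\begin{problem}
Determine the infimum of the densities $p$ for which $\tn(n,\lfloor pn\rfloor)\sim2n/\log n$.
\end{problem}

The lower bound in \eqref{eq:classical} says that $m$ predetermined tests identify at most $\frac12m\log m+\frac12m\log\log m+O(m)$ coins.

\begin{problem}
Determine the optimal coefficient of $m\log\log m$ in \eqref{eq:capacity}, which lies between $1/3$ and $1/2$.
\end{problem}

The proof of Theorem~\ref{thm:coins} turns an exponent $c$ in Proposition~\ref{prop:sums} into the coefficient $c$. Consequently, a proof that the coefficient is less than $1/2$ would rule out sum-distinct sets of every size $n$ with largest element $2^n/n^{1/2-o(1)}$.

\end{document}
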